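\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caI}{\mathcal I}
\newcommand{\caS}{\mathcal S}
\newcommand{\e}{\mathrm e}

\title{A short proof of the scaling limit of a self-avoiding walk\\
interacting with spatial random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a self-avoiding walk that crosses a cylinder of side $n$ while avoiding the cycles of a nearest neighbour spatial random permutation. Betz and Taggi proved that if the energy $\alpha$ per step is large, the walk stays within distance of order $\sqrt{n\log n}$ of a straight line. We give a short, self-contained proof of their theorem. It also removes the logarithm and gives an explicit threshold for $\alpha$. Inclusion--exclusion leads to an exact renewal identity with signed weights, and two inductions on this identity bound the second moment of the maximal displacement.
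\end{abstract}

\section{Introduction}

Let a self-avoiding walk pay a factor $\e^{-\alpha}$ for each step, and force it to travel a distance $n$. When $\alpha$ exceeds the logarithm of the connective constant, the walk follows a straight line, with fluctuations of order $\sqrt n$ \cite{CC,Ioffe,Kov}. Spatial random permutations, which originate in the study of the Bose gas \cite{BU}, provide a natural medium in which to place such a walk. In their nearest neighbour version they are a gas of disjoint directed cycles, whose steps carry the same factor $\e^{-\alpha}$.

The main theorem of Betz and Taggi \cite{BT} says that for large $\alpha$ the walk still has a straight line as its scaling limit in this medium. They bound the fluctuations by $\sqrt{n\log n}$, and they expect the true order to be $\sqrt n$. Their proof develops a strong spatial Markov property and an iterative sampling procedure, obtains decay of correlations by comparison with Galton--Watson processes, and then constructs symmetric regeneration sets at logarithmic spacing. We know of no other proof. Here we prove the bound $\sqrt n$ without any of these tools.

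The difficulty is easy to describe. A lone walk can be split, at a hyperplane that it crosses only once, into two parts that do not interact. In the medium this fails, because a hyperplane is very large and will typically be crossed by some cycle.

We get around this by giving up positivity. Inclusion--exclusion turns the ratio of the partition functions of the medium with and without the walk into a signed sum, in which only cycles attached to the walk appear. Each term can again be split at flat hyperplanes, and its weight factorises exactly. Because of the signs there is no martingale to which Doob's inequality could be applied. Instead we use the fact that the maximal height $H$ of the walk changes in a simple way when a piece is added at its beginning. The change of $H^2$ consists of a linear term, which cancels by reflection, and an error controlled by the size of the piece. Cancellation by symmetry does not need positive weights.

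The ingredients have close relatives in the literature. The expansion in Section~\ref{sec:heaps} is the inversion formula for heaps of Cartier--Foata and Viennot \cite{CF,Viennot}, with a convergence bound of Koteck\'y--Preiss type \cite{KP}. Helmuth \cite{Helmuth} uses heaps to study a cycle gas with negative weights. Decorating a line with clusters and splitting it into irreducible pieces is standard for low temperature interfaces, a subject that goes back to \cite{Gallavotti}. There the decorations are usually modified so as to become positive \cite[Section 3.1]{IST}, after which Ornstein--Zernike theory is applied; we need neither step. Signed renewal equations are familiar from the lace expansion. Our way of solving one through its increments is close to \cite[Section 2]{BR}, and the induction on ratios of partition functions is in the style of Shearer \cite{Shearer}. The recursion for the maximum is Lindley's \cite{Lindley}. Squaring it is the idea behind Kingman's bound \cite{Kingman}, and is related to the pathwise proofs of Doob's inequality \cite{ABPST}. Reflection symmetry is also what removes the drift in \cite{BT}. These references are given for credit only: everything that we use is proved below.

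Section~\ref{sec:def} describes the model and states the theorem. Section~\ref{sec:heaps} contains the expansion, Section~\ref{sec:renewal} the renewal identity, and Section~\ref{sec:proof} the estimate on the maximum.

\section{Definitions and main result}\label{sec:def}

Let $d\ge2$ and $n\ge3$. Put $\bbT=(\bbZ/n\bbZ)^{d-1}$ and
\[
\Lambda_n=\{0,\dots,n\}\times\bbT,\qquad \ell_j=\{j\}\times\bbT,
\]
with nearest neighbour edges. For a vertex $y=(\bar y,\hat y)$, let $|\hat y|$ be the Euclidean norm of the representative of $\hat y$ in $(-n/2,n/2]^{d-1}$. We write $q=\e^{-\alpha}$.

A \emph{cycle} is a directed self-avoiding polygon without a marked starting point. An edge traversed back and forth counts as a cycle with two steps. A \emph{packing} is a set $F$ of vertex-disjoint cycles, possibly empty. The number of steps of a walk, cycle or packing is denoted by $\|\cdot\|$, and the number of cycles in $F$ by $\#F$. We use the same letter for a walk, cycle or packing and for the set of vertices that it covers; a packing $F$ covers exactly $\|F\|$ vertices. Nearest neighbour permutations of a finite vertex set $U$ correspond to packings in $U$, the uncovered vertices being the fixed points. Their partition function is
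\[
Z(U)=\sum_{F\text{ packing in }U}q^{\|F\|}.
\]

The model of \cite{BT} is defined on the set $\caS_{\Lambda_n}^{0\to\ell_n}$ of maps $\pi:\Lambda_n\to\Lambda_n$ with two properties. First, $\pi(y)$ is equal or adjacent to $y$ for every $y$. Second, for some $z\in\ell_n$ we have $\pi(z)=z$, and $\pi$ maps $\Lambda_n\setminus\{z\}$ bijectively onto $\Lambda_n\setminus\{0\}$. The measure $\bbP_{\Lambda_n}^{0\to\ell_n}$ gives $\pi$ a probability proportional to $q^{|\{y:\,\pi(y)\ne y\}|}$. The orbit of $0$ is a self-avoiding walk $\gamma$ from $0$ to $z$, and the rest of $\pi$ is an arbitrary nearest neighbour permutation of $\Lambda_n\setminus\gamma$. The law of the walk is therefore
\begin{equation}\label{eq:law}
\bbP_{\Lambda_n}^{0\to\ell_n}(\gamma)\ \propto\ q^{\|\gamma\|}\,Z(\Lambda_n\setminus\gamma).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha_0=\log(160\,\e^2d^2)$. For all $n\ge3$ and $\alpha\ge\alpha_0$,
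\begin{equation}\label{eq:main}
\bbE_{\Lambda_n}^{0\to\ell_n}\Big[\max_{y\in\gamma}|\hat y|^2\Big]\le 6dn .
\end{equation}
Consequently, for all $M>0$,
\begin{equation}\label{eq:tail}
\sup_{n\ge3,\ \alpha\ge\alpha_0}\ \bbP_{\Lambda_n}^{0\to\ell_n}\Big(\max_{y\in\gamma}|\hat y|>M\sqrt n\Big)<\frac{2d}{M}.
\end{equation}
\end{theorem}

The main theorem of \cite{BT} (Theorem 2.2 in the 2016 preprint) asserts that for some $\alpha_0$, $N$ and $D$,
\[
\sup_{n\ge N,\ \alpha>\alpha_0}\ \bbP_{\Lambda_n}^{0\to\ell_n}\Big(\max_{y\in\gamma}|\hat y|>M\sqrt{n\log n}\Big)<\frac DM
\qquad\text{for all }M>0 .
\]
Since $\log n>1$ for $n\ge3$, this follows from \eqref{eq:tail} with $N=3$ and $D=2d$. We do not discuss the separate result of \cite{BT} on the threshold for exponential decay of cycle lengths, nor convergence to Brownian motion.

From now on $n$ and $\alpha\geq\alpha_0$ are fixed. We set $\lambda=1/(4\e d)$, so that the assumption on $\alpha$ reads $q\le\lambda^2/10$.

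\section{Heaps of cycles and the partition function}\label{sec:heaps}

Let $V$ be a finite simple graph with degrees at most $2d$, and let $A\subset V$. A packing \emph{rests on} $A$ if each of its cycles meets $A$. A \emph{heap on $A$} is a sequence $\eta=(F_1,F_2,\dots)$ of packings in $V$, eventually empty, such that $F_1$ rests on $A$ and each $F_{i+1}$ rests on $F_i$. Its \emph{depth} is the number of non-empty $F_i$. We put $\|\eta\|=\sum_i\|F_i\|$ and $\#\eta=\sum_i\#F_i$.

\begin{proposition}\label{prop:heaps}
For every $A\subset V$,
\[
\text{\rm(i)}\quad \sum_{\eta\text{ on }A}\lambda^{\|\eta\|}\le \e^{|A|},
\qquad\qquad
\text{\rm(ii)}\quad \frac{Z(V\setminus A)}{Z(V)}=\sum_{\eta\text{ on }A}(-1)^{\#\eta}q^{\|\eta\|}.
\]
\end{proposition}

\begin{proof}
(i) At most $(2d)^j$ cycles of length $j$ pass through a given vertex $y$, so $\sum_{c\ni y}(\e\lambda)^{\|c\|}\le\sum_{j\ge2}2^{-j}\le1$. We prove the bound for heaps of depth at most $r$, for all $A$ at once, by induction on $r$. It is trivial for $r=0$. Since $(F_2,F_3,\dots)$ is a heap on $F_1$, the bound for $r$ shows that the sum for $r+1$ is at most
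\[
\sum_{F_1\text{ rests on }A}\lambda^{\|F_1\|}\e^{\|F_1\|}
\le\prod_{c:\ c\cap A\ne\emptyset}\big(1+(\e\lambda)^{\|c\|}\big)\le\e^{|A|}.
\]

(ii) Write $\rho(A)\in[0,1]$ for the left hand side. For a packing $G$, the sum of $(-1)^{\#F}$ over the sub-packings $F$ of $G$ that rest on $A$ is $1$ if $G$ avoids $A$, and $0$ otherwise. Multiplying by $q^{\|G\|}/Z(V)$ and summing over $G$ gives
\[
\rho(A)=\sum_{F\text{ rests on }A}(-1)^{\#F}q^{\|F\|}\,\rho(F).
\]
Iterate this $r$ times, obtaining a sum over $(F_1,\dots,F_r)$. As $\rho(\emptyset)=1$, the terms with $F_r$ empty give the right hand side of (ii) restricted to depth less than $r$. The other terms contribute, in absolute value, at most the sum of $\lambda^{\|\eta\|}$ over the heaps of depth exactly $r$. By (i), this tends to zero as $r\to\infty$.
\end{proof}

\section{Cuts and the renewal identity}\label{sec:renewal}

We keep the cross-section $\bbT$ fixed and vary the width of the cylinder. For $m\ge1$ let $V_m=\ell_0\cup\dots\cup\ell_{m-1}$, and let $\Gamma_m$ be the set of self-avoiding walks in $V_m$ from $0$ to $\ell_{m-1}$. (The set $\Gamma_1$ includes the walk with no steps.) Give $\gamma\in\Gamma_m$ the positive weight
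\[
q^{\|\gamma\|-(m-1)}\,\frac{Z(V_m\setminus\gamma)}{Z(V_m)} .
\]
Let $u_m>0$ be the sum of these weights, and $\bbE_m$ the expectation for the normalised weights. By \eqref{eq:law}, the walk of Theorem~\ref{thm:main} is the case $m=n+1$. By convention $u_0=1$, and $\Gamma_0$ consists of an empty walk.

A \emph{decorated walk} of \emph{width} $k(\omega)=m\geq1$ is a pair $\omega=(\gamma,\eta)$, where $\gamma\in\Gamma_m$ and $\eta$ is a heap on $\gamma$ in $V_m$. Its \emph{excess} and its \emph{weight} are
\[
s(\omega)=\|\gamma\|+\|\eta\|-(m-1),\qquad w(\omega)=(-1)^{\#\eta}q^{s(\omega)} .
\]
By Proposition~\ref{prop:heaps}, for every function $g$ on $\Gamma_m$,
\begin{equation}\label{eq:expansion}
u_m\,\bbE_m[g]=\sum_{\omega=(\gamma,\eta):\ k(\omega)=m}w(\omega)\,g(\gamma),
\end{equation}
and the sum converges absolutely.

Call $j\in\{1,\dots,m-1\}$ a \emph{cut} of $\omega$ if exactly one step of $\omega$ passes between $\ell_{j-1}$ and $\ell_j$. Here the steps of $\gamma$ and those of all cycles of $\eta$ are counted. A decorated walk without cuts is \emph{irreducible}. Let $\caI$ be the set of irreducible decorated walks of all widths. The undecorated walk with no steps is the \emph{trivial} element of $\caI$; it has $k=1$, $s=0$ and $w=1$. Let $\caI^*$ be the set of the other elements. In sums over $\beta\in\caI$ we abbreviate $k=k(\beta)$ and $s=s(\beta)$.

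\begin{lemma}\label{lem:count}
Every $\beta\in\caI^*$ satisfies $k(\beta)\le s(\beta)$. Moreover,
\begin{equation}\label{eq:small}
\sum_{\beta\in\caI^*}s^2(2q)^{s}\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
The walk passes between $\ell_{j-1}$ and $\ell_j$ an odd number of times, and each cycle does so an even number of times. So each of the $k-1$ gaps of $\beta$ is crossed at least three times, and $s\ge2(k-1)\ge k$ if $k\ge2$. If $k=1$, then $s\ge1$ because $\beta$ is not trivial.

An element of $\caI^*$ with excess $s$ thus has $s+k-1\le2s-1$ steps. On the other hand, Proposition~\ref{prop:heaps}(i) bounds the following sum over the decorated walks of all widths:
\[
\sum_{(\gamma,\eta)}\lambda^{\|\gamma\|+\|\eta\|}\le\sum_{j\ge0}(2d)^j\lambda^j\e^{j+1}=2\e .
\]
Hence at most $2\e\lambda^{1-2s}\le\lambda^{-2s}$ elements of $\caI^*$ have excess $s$. Since $2q\le\lambda^2/5$, the sum in \eqref{eq:small} is at most $\sum_{s\ge1}s^25^{-s}=15/32$.
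\end{proof}

For $\beta\in\caI$ and $\gamma\in\Gamma_{m-k(\beta)}$, let $\beta\circ\gamma\in\Gamma_m$ be the walk that follows the walk of $\beta$, takes one step to the right, and then follows a translate of $\gamma$. If $\gamma$ is the empty walk, $\beta\circ\gamma$ is just the walk of $\beta$. Define
\[
p_m(\beta)=w(\beta)\,\frac{u_{m-k(\beta)}}{u_m}\qquad(k(\beta)\le m).
\]
All sums involving $p_m$ run over the $\beta\in\caI$ with $k(\beta)\le m$.

\begin{proposition}[Renewal identity]\label{prop:renewal}
For $m\ge1$ and every function $g$ on $\Gamma_m$,
\begin{equation}\label{eq:renewal}
\bbE_m[g]=\sum_\beta p_m(\beta)\,\bbE_{m-k}\big[g(\beta\circ\,\cdot\,)\big].
\end{equation}
The signed coefficients satisfy
\begin{equation}\label{eq:p}
\sum_\beta p_m(\beta)=1,\qquad \sum_\beta|p_m(\beta)|\,s^2\le\frac12 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\omega=(\gamma,\eta)$ has width $m$ and a cut, and let $k$ be its first cut. The unique step across the cut belongs to $\gamma$. Removing it leaves a walk $\gamma'$ on the left and a walk $\gamma''$ on the right. Each cycle of $\eta$ lies on one side, and can meet only the walk and the cycles on that side. Sorting the cycles of each $F_i$ by side therefore gives a heap on $\gamma'$ and a heap on $\gamma''$. We obtain an irreducible $\beta$ of width $k$ and, after a translation, a decorated walk $\omega''$ of width $m-k$.

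Conversely, any such pair $(\beta,\omega'')$ arises from exactly one $\omega$: join the two walks by a step, and take the union of the two heaps level by level. The excess and the number of cycles are additive, so $w(\omega)=w(\beta)w(\omega'')$. Now apply \eqref{eq:expansion} to $\omega$, and again to $\omega''$ with $\beta$ fixed. This gives \eqref{eq:renewal}, the terms with $k=m$ accounting for the $\omega$ that have no cut.

Taking $g=1$ gives the first part of \eqref{eq:p}, that is,
\[
u_m=u_{m-1}+\sum_{\beta\in\caI^*:\ k\le m}w(\beta)\,u_{m-k}.
\]
We claim that $u_{m-1}\le2u_m$ for all $m\ge1$. If this holds for all smaller indices, then $u_{m-k}\le2^{k-1}u_{m-1}$ for $1\le k\le m$, and Lemma~\ref{lem:count} gives
\[
u_m\ge u_{m-1}\Big(1-\sum_{\beta\in\caI^*}2^{k-1}q^s\Big)\ge\frac{u_{m-1}}2 .
\]
The claim follows by induction. It implies $|p_m(\beta)|\le2^kq^s\le(2q)^s$ for $\beta\in\caI^*$. The trivial element has $s=0$, so the second part of \eqref{eq:p} follows from \eqref{eq:small}.
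\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix one of the $2(d-1)$ transverse directions $v\in\{\pm e_2,\dots,\pm e_d\}$. The \emph{height} of a walk at a given time is the number of steps taken so far in direction $v$, minus the number taken in direction $-v$. It is an integer, not reduced modulo $n$. Let $H(\gamma)\ge0$ be the maximal height of $\gamma$, with $H=0$ for the empty walk, and put
\[
f_m=\bbE_m[H^2],\qquad f_0=0 .
\]

For $\beta\in\caI$, let $H(\beta)$ and $\Delta(\beta)$ be the maximal and the final height of its walk. This walk takes at least $k-1$ steps to the right, hence at most $s$ transverse steps. So $H(\beta)$ and $|\Delta(\beta)|$ are at most $s$. We have
\[
H(\beta\circ\gamma)=\max\big\{H(\beta),\ \Delta(\beta)+H(\gamma)\big\}.
\]
If the second entry is not the maximum, then both entries lie in $[-s,s]$. In every case, therefore, $H(\beta\circ\gamma)^2$ differs from $(\Delta(\beta)+H(\gamma))^2$ by at most $s^2$, and so
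\begin{equation}\label{eq:square}
\big|H(\beta\circ\gamma)^2-H(\gamma)^2-2\Delta(\beta)H(\gamma)\big|\le2s^2 .
\end{equation}

We insert this into \eqref{eq:renewal} with $g=H^2$. The reflection that sends $v$ to $-v$ and fixes the other coordinates is an involution of $\caI$. It preserves $k$ and $p_m$, and changes the sign of $\Delta$. The linear term therefore vanishes:
\[
\sum_\beta p_m(\beta)\,\Delta(\beta)\,\bbE_{m-k}[H]=0 .
\]
By \eqref{eq:square} and \eqref{eq:p}, what remains is
\[
\Big|f_m-\sum_\beta p_m(\beta)f_{m-k}\Big|\le2\sum_\beta|p_m(\beta)|\,s^2\le1 .
\]
Since the $p_m(\beta)$ sum to one, this yields
\begin{equation}\label{eq:increment}
|f_m-f_{m-1}|\le1+\sum_\beta|p_m(\beta)|\,|f_{m-k}-f_{m-1}| .
\end{equation}

We claim that $|f_m-f_{m-1}|\le2$ for all $m\ge1$. If this holds for all smaller indices, then $|f_{m-k}-f_{m-1}|\le2(k-1)\le2s^2$ for every $\beta$ in the sum. By \eqref{eq:p}, the right hand side of \eqref{eq:increment} is then at most $2$. The claim follows by induction, and thus $f_m\le2m$.

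Finally, write $H_v$ for the maximal height in direction $v$. Passing to the representative in $(-n/2,n/2]$ cannot increase the absolute value of an integer. Hence $\max_{y\in\gamma}|\hat y|^2\le\sum_vH_v(\gamma)^2$, and taking $m=n+1$ we get
\[
\bbE_{\Lambda_n}^{0\to\ell_n}\Big[\max_{y\in\gamma}|\hat y|^2\Big]\le2(d-1)\cdot2(n+1)\le6dn .
\]
This is \eqref{eq:main}. By the Cauchy--Schwarz and Markov inequalities, each probability in \eqref{eq:tail} is at most $\sqrt{6d}/M$, and $\sqrt{6d}<2d$. \qed

\medskip

It may be useful to point out why no logarithm appears. In \cite{BT} it comes from comparing partition functions in two different domains, with an error that grows with the sizes of the sets involved and must be compensated by a distance of order $\log n$. In \eqref{eq:expansion}, the cycles that are not attached to the walk have already cancelled against $Z(V_m)$. The factorisation at a cut is then exact, and the size of the cross-section enters none of the estimates.

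\end{document}
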